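\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{formula}[theorem]{Formula}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]{\renewcommand{\restatedname}{#1}\begin{restatedinner}}{\end{restatedinner}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
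\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Traces of Hecke Operators: Prescribed Values and Failure of the Generalized Lehmer Conjecture in Every Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be a non-square, $N$ a level coprime to $m$, and $k$ an even weight. Rouse's generalized Lehmer conjecture asserts that the trace of $T_m$ on $S_k(\Gamma_0(N))$ is nonzero when $k=12$ or $k\ge16$. Li recently showed by a computer search that this fails for $k=12$ and $m=5843$. We prove that it fails in every weight, and for $X^{1-o(1)}$ indices $m\le X$. For each of these indices, the number of levels $N\le Z$ with vanishing trace has order $Z/\sqrt{\log Z}$, matching an upper bound of Rouse. We also show that for large $K$, a single index $m\le\exp(K^{20})$ gives counterexamples in all weights up to $K$. These results follow from a theorem on prescribed values: for suitable $m$, the trace divided by $2^{\omega(N)}$ takes every integer value in a long interval as $N$ varies.
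\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $m\ge1$ be a non-square, $N\ge1$ be coprime to $m$, and $k\ge4$ be even. We write $\Tr T_m(N,k)$ for the trace of the Hecke operator $T_m$ on the space of cusp forms $S_k(\Gamma_0(N))$. For $N=1$ and $k=12$, this trace is Ramanujan's $\tau(m)$, and Lehmer \cite{lehmer} asked whether it can ever be zero. In the weights $4,6,8,10,14$, where there are no cusp forms of level one, Rouse \cite[Theorem 1.2]{rouse} showed that every $m$ has infinitely many levels with vanishing trace. For the other weights he proposed the \emph{generalized Lehmer conjecture} \cite[Conjecture 1.5]{rouse}:
\[
\Tr T_m(N,k)\neq0\qquad\text{whenever $k=12$ or $k\ge16$.}
\]
This is also the first case of a conjecture of Ross and Xue \cite[Conjecture 7.1]{ross-xue} on the coefficients of Hecke polynomials.

Rouse proved his conjecture for $m=2$. For $m=3$, it was proved at level one by Chiriac, Kurzenhauser and Williams \cite{ckw}, and at every level by Chiriac and Williams (see \cite[Section 2.3]{li}). For each fixed $m$, Rouse also showed that the trace can vanish in only finitely many weights, and that
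\begin{equation}\label{eqn:rouse}
\#\{N\le Z:\ \gcd(m,N)=1,\ \Tr T_m(N,k)=0\text{ for some }k\}\ll_m \frac{Z}{\sqrt{\log Z}}
\end{equation}
\cite[Theorems 1.6 and 1.7]{rouse}. Very recently, Li \cite{li} found by a computer search that $\Tr T_{5843}(N,12)=0$ for infinitely many $N$, including a set of primes of density $2^{-141}$.

Li's example concerns one index and one weight. It leaves open whether the conjecture holds in any weight $k\ge16$, and whether it holds in weight $12$ for all large $m$. We answer both questions in the negative.

\begin{theorem}\label{thm:every-weight}
Let $k\ge4$ be even, and let $X$ be sufficiently large in terms of $k$. Then there are at least $X\exp(-(2\log\log X)^{10})$ non-squares $m\le X$ for which
\[
\#\{N\le Z:\ \gcd(m,N)=1,\ \Tr T_m(N,k)=0\}\asymp_{m,k}\frac{Z}{\sqrt{\log Z}}\qquad\text{as }Z\to\infty.
\]
In particular, the generalized Lehmer conjecture fails in every weight, for infinitely many indices.
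\end{theorem}

So for these $m$, the bound \eqref{eqn:rouse} is sharp. One can also ask how large Rouse's finite set of exceptional weights can be. It can contain every even weight from $4$ up to a power of $\log m$.

\begin{theorem}\label{thm:many-weights}
For every sufficiently large integer $K$, there is a non-square $m\le\exp(K^{20})$ with the following property. For each even $k$ with $4\le k\le K$, we have $\Tr T_m(N,k)=0$ for infinitely many $N$ coprime to $m$.
\end{theorem}

The value $0$ plays no special role in our argument. Let $\omega(N)$ denote the number of distinct prime factors of $N$. Both theorems follow from the next one, which prescribes the normalized trace $2^{-\omega(N)}\Tr T_m(N,k)$.

\begin{theorem}\label{thm:values}
Let $X$ exceed a certain absolute constant, and let $w$ be an integer with $\log X\le 2^w$ and $w\le(\log X)^{1/20}$. Then at least $X\exp(-w^{10})$ non-squares $m\le X$ have the following property. For each even $k$ with $4\le k\le w$ and each integer $A$ with $|A|\le m^{(k-1)/2}/(\log m)^2$, we have
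\[
\Tr T_m(N,k)=2^{\omega(N)}A
\]
for $\gg_{m,k,A} Z/\sqrt{\log Z}$ levels $N\le Z$ coprime to $m$, as $Z\to\infty$.
\end{theorem}

The Eichler--Selberg formula expresses the trace as a sum of elliptic and hyperbolic terms. As in \cite{rouse} and \cite{li}, elliptic terms can be removed by imposing quadratic residue conditions on the primes dividing $N$. Li uses this to reduce vanishing to a subset sum problem for the elliptic terms. However, those terms contain class numbers, and it is not clear how to prove in general that such a problem has a solution.

We instead keep just one pair of elliptic terms, and cancel it with the hyperbolic terms. There is one hyperbolic term for each divisor $d<\sqrt m$ of $m$, equal to $d^{k-1}$ times a multiplicative function of $N$. We evaluate these functions one prime at a time, as Martin \cite{martin} and Ross \cite{ross} do for dimension formulas. If a prime $\ell$ divides $m-d^2$ for just one such $d$, then putting $\ell^3$ into the level multiplies that one normalized term by $\ell$. We construct $m$ with divisors of every size and with many such primes. The resulting adjustments occur at every scale, and a greedy argument then reaches any target exactly. No computer calculation is used.

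In Section \ref{sec:trace}, we state the trace formula and isolate one pair of elliptic terms. Section \ref{sec:lemmas} collects some combinatorial and analytic estimates. We construct the indices $m$ in Section \ref{sec:index}, and choose the elliptic term in Section \ref{sec:elliptic}. Then in Section \ref{sec:values}, we solve the resulting subset sum problem and prove Theorem \ref{thm:values}. In Section \ref{sec:disproof}, we deduce Theorems \ref{thm:every-weight} and \ref{thm:many-weights} and discuss the limits of the method. Two sieve estimates are proved in the appendix.

\section{The trace as a function of the level}\label{sec:trace}

Our starting point is the Eichler--Selberg trace formula. There is no identity term because $m$ is not a square. Below, $\phi$ is Euler's function and $\psi(N)=N\prod_{p\mid N}(1+1/p)$.

\begin{formula}[{\cite[Theorem 2.2]{schoof-vdv}}]\label{form:trace}
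Let $k\ge4$ be even, and let $m$ be a non-square coprime to $N$. Then
\[
\Tr T_m(N,k)=-\frac12\sum_{t^2<4m}P_k(t,m)\sum_f h^*\!\left(\frac{t^2-4m}{f^2}\right)\mu_N(t,f)\ -\sum_{\substack{d\mid m\\ d<\sqrt m}}d^{k-1}\Phi_d(N),
\]
where the notation is as follows.
\begin{itemize}
\item $P_k(t,m)$ is the coefficient of $y^{k-2}$ in $(1-ty+my^2)^{-1}$. It is an even polynomial in $t$.
\item $f$ runs over the positive integers such that $(t^2-4m)/f^2$ is an integer congruent to $0$ or $1$ modulo $4$.
\item $h^*(\Delta)$ is the class number $h(\Delta)$, except that $h^*(-3)=1/3$ and $h^*(-4)=1/2$.
\item With $N_f=\gcd(N,f)$, the factor $\mu_N(t,f)$ is $\psi(N)/\psi(N/N_f)$ times the number of classes $c$ modulo $N$ that contain a solution of $c^2-tc+m\equiv0\pmod{NN_f}$.
\item $\Phi_d(N)$ is the sum of $\phi(\gcd(c,N/c))$ over all $c\mid N$ such that $\gcd(c,N/c)$ divides $m/d-d$.
\end{itemize}
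\end{formula}

We first compute the factors in the hyperbolic terms. Define
\[
\xi_d(N):=2^{-\omega(N)}\Phi_d(N).
\]
The local sum below also appears in the dimension formula with nebentypus, and is evaluated in \cite[Formula 5.2]{ross}. We only need three cases.

\begin{lemma}\label{lem:local}
The function $\xi_d$ is multiplicative. If $\ell\nmid m$ is prime and $r\ge1$, then
\[
\xi_d(\ell^r)=\begin{cases}
1&\text{if }\ell\nmid m-d^2,\\
(\ell+1)/2&\text{if $r=2$ and }\ell\mid m-d^2,\\
\ell^e&\text{if $r=2e+1$ and }\ell^e\mid m-d^2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Both the summand in $\Phi_d(N)$ and the condition on $c$ factor over the primes dividing $N$, so $\xi_d$ is multiplicative. Let $v$ be the $\ell$-adic valuation of $m-d^2$. Since $\ell\nmid d$, this is also the valuation of $m/d-d$. Thus
\[
\Phi_d(\ell^r)=\sum_{\substack{0\le s\le r\\ \min(s,r-s)\le v}}\phi\big(\ell^{\min(s,r-s)}\big).
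\]
In the three cases, this sum equals $1+1$, $\ 1+(\ell-1)+1$, and $2\sum_{s=0}^e\phi(\ell^s)=2\ell^e$, respectively.
\end{proof}

Next, we remove all the elliptic terms except for one pair $\pm t$.

\begin{proposition}\label{prop:isolate}
Let $k\ge4$ be even and $m$ be a non-square. Let $t>0$ be an integer such that $D=4m-t^2$ is squarefree and $D>\max(m,4)$. Let $N_1$ be odd and coprime to $m$, with $\leg{-D}{\ell}=1$ for every prime $\ell\mid N_1$. Then
\begin{equation}\label{eqn:isolate}
\frac{\Tr T_m(N,k)}{2^{\omega(N)}}=-P_k(t,m)\,h(-D)-\sum_{\substack{d\mid m\\ d<\sqrt m}}\xi_d(N_1)\,d^{k-1}
\end{equation}
for $\gg_{m,N_1}Z/\sqrt{\log Z}$ levels $N\le Z$ coprime to $m$, as $Z\to\infty$.
\end{proposition}

\begin{proof}
Let $\cP$ be the set of primes $q>4m$ with $q\nmid N_1$ and $\leg{-D}{q}=1$.

Consider an integer $s\ge0$ with $s^2<4m$ and $s\ne t$. If $D(4m-s^2)$ were a square, then $4m-s^2=Df^2$ for an integer $f\ge1$, because $D$ is squarefree. As $4D>4m$, this would force $f=1$ and $s=t$. Hence $\mathbb Q(\sqrt{-D})$ and $\mathbb Q(\sqrt{s^2-4m})$ are distinct quadratic fields. By Dirichlet's theorem, there is a prime $q_s\in\cP$ with $\leg{s^2-4m}{q_s}=-1$.

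Let $N_2$ be the product of the $q_s$, and take $N=N_1N_2N_3$, where $N_3$ is any positive integer whose prime factors all lie in $\cP$. By Landau's method \cite[Th\'eor\`eme 2.4]{serre}, the number of such $N_3\le Z$ is asymptotic to a positive multiple of $Z/\sqrt{\log Z}$. So it suffices to check \eqref{eqn:isolate} for these $N$.

For $s\neq t$ as above, the polynomials $c^2\mp sc+m$ have no root modulo $q_s$, so $\mu_N(\pm s,f)=0$ for all $f$. For $\pm t$, only $f=1$ occurs. The polynomials $c^2\mp tc+m$ have two simple roots modulo each prime dividing $N$, so $\mu_N(\pm t,1)=2^{\omega(N)}$ by Hensel's lemma. Finally, no prime in $\cP$ divides any $m-d^2$, so $\xi_d(N)=\xi_d(N_1)$ by Lemma \ref{lem:local}. Formula \ref{form:trace} now gives \eqref{eqn:isolate}.
\end{proof}

\section{Some combinatorial and analytic estimates}\label{sec:lemmas}

From now on, implied constants are absolute unless they carry a subscript, and $\sigma_0(n)$ denotes the number of divisors of $n$. We begin with Brown's criterion for subset sums and a second moment bound.

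\begin{lemma}[\cite{brown}]\label{lem:brown}
Let $c_1,\dots,c_L$ be positive integers with $c_i\le1+\sum_{j<i}c_j$ for all $i$. Then every integer in $[0,\sum_ic_i]$ is a subset sum of the $c_i$.
\end{lemma}

\begin{proof}
If the first $i-1$ terms give every integer in $[0,S]$, where $S$ is their sum, then using $c_i$ gives every integer in $[c_i,c_i+S]$ as well. Since $c_i\le S+1$, the claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $E_1,\dots,E_L$ be events, and let $p_1,\dots,p_L\in[0,1]$ have sum $\Lambda\ge1$. Suppose that $|\PP(E_i)-p_i|\le L^{-2}$ and $\PP(E_i\cap E_j)\le p_ip_j+L^{-2}$ for $i\ne j$. Then with probability at least $1-20/\Lambda$, more than $\Lambda/2$ of the events occur.
\end{lemma}

\begin{proof}
Let $S$ count the events that occur. Then $|\EE S-\Lambda|\le1/L$ and $\EE S^2\le\Lambda^2+\Lambda+2$. Hence $\EE(S-\Lambda)^2\le\Lambda+2+2\Lambda/L\le5\Lambda$, and Chebyshev's inequality applies.
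\end{proof}

The next two lemmas are standard sieve estimates. The first uses Brun's pure sieve, and the second uses Estermann's argument \cite{estermann} for squarefree values of quadratics. Proofs with the uniformity that we need are in the appendix.

\begin{lemma}\label{lem:sieve}
There is an absolute constant $C$ with the following property. Let $B\ge2$, let $\cB'$ be a set of at most $B$ primes, and let $\alpha$ be an even integer. Then among any $H\ge\exp(C(\log B)^2)$ consecutive integers, there is a $y$ such that $y(y+\alpha)$ has no prime factor in $\cB'$.
\end{lemma}

\begin{lemma}\label{lem:squarefree}
Let $G$ be odd and coprime to $m$, and let $I\subseteq(0,2\sqrt m)$ be an interval of length $2GT$. Let $\cT$ be the set of $t\in I$ in a fixed odd class modulo $2G$ on which $4m-t^2$ is coprime to $G$. Then $4m-t^2$ is squarefree for at least
\[
\frac{\phi(m)}{2m}\,T-O\big(m^{1/3}\sigma_0(m)\big)
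\]
elements $t\in\cT$.
\end{lemma}

Finally, we quote three results. Call a positive integer \emph{dense} if each ratio of consecutive divisors is at most $2$.

\begin{lemma}[{Saias \cite[Th\'eor\`eme 1]{saias}; see also \cite{weingartner}}]\label{lem:saias}
For $x\ge2$, there are $\gg x/\log x$ dense integers $n\le x$.
\end{lemma}

The remaining two are consequences of the Landau--Page theorem on exceptional zeros. In the first, $p_0$ is a prime factor of the exceptional conductor, if there is one.

\begin{lemma}[{\cite[Chapter 20]{davenport}}]\label{lem:pnt}
There is an absolute constant $c>0$ such that for each $U\ge3$, there is a prime $p_0$ with the following property. If $q\le\exp(c\sqrt{\log U})$, $p_0\nmid q$, and $\gcd(b,q)=1$, then the number of primes $u\in(U,2U]$ with $u\equiv b\pmod q$ is
\[
\frac1{\phi(q)}\int_U^{2U}\frac{dy}{\log y}+O\left(U\exp(-c\sqrt{\log U})\right).
\]
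\end{lemma}

\begin{lemma}[{\cite[Theorem 11.4 and Corollary 11.10]{mv}, with the class number formula}]\label{lem:class}
Let $V\ge3$. For all but at most one fundamental discriminant $-D$ with $0<D\le V$, we have
\[
\sqrt D/\log V\ll h(-D)\ll\sqrt D\log V.
\]
\end{lemma}

\section{A construction of the index}\label{sec:index}

Throughout Sections \ref{sec:index}--\ref{sec:values}, let $X$ and $w$ be as in Theorem \ref{thm:values}. All inequalities are understood to hold for $X$ larger than an absolute constant; note that $w\to\infty$ as $X\to\infty$. Put
\[
W=2^w,\qquad x=X^{1/2}\,2^{-11w^2},\qquad Y=2^{w^4},\qquad g=2w^4.
\]
The hypotheses on $w$ have two consequences that we use repeatedly. First, $\log X\le W$, so every positive integer up to $X$ has at most $2W$ prime factors. Second,
\begin{equation}\label{eqn:small}
2^{14w^9}\le\exp\big(14(\log X)^{9/20}\big)=\exp\big(o(\sqrt{\log X})\big).
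\end{equation}

Let $\cN$ be the set of dense integers $n$ with $x/W^2<n\le x$ and $\sigma_0(n)\le W^3$. Since $\sum_{n\le x}\sigma_0(n)\ll xW$, the last two conditions exclude only $O(x/W^2)$ integers up to $x$. So by Lemma \ref{lem:saias},
\begin{equation}\label{eqn:count-n}
\#\cN\gg x/W.
\end{equation}

Fix $n\in\cN$. Let $Q$ be the product of the $5w$ smallest primes not dividing $n$, and put
\[
M=Qn,\qquad U=X/(2M).
\]
The prime factors of $Q$ are among the first $3W$ primes, so each is at most $W^2$. Therefore
\begin{equation}\label{eqn:QM}
Q\le2^{10w^2},\qquad\sigma_0(Q)=W^5,\qquad\sigma_0(M)\le W^8,\qquad M\le X^{1/2}\,2^{-w^2}.
\end{equation}
Our indices will have the form $m=Mu$ with $u\in(U,2U]$ prime. For such an index, $X/2<m\le X$ and $u>X^{1/2}>M$. So $m$ is a non-square, and its divisors below $\sqrt m$ are exactly the divisors of $M$.

Let $\cB$ consist of the prime $p_0$ attached to $U$ by Lemma \ref{lem:pnt}, the primes dividing $6M$, and the primes dividing $d^2-d'^2$ for some pair of distinct divisors $d,d'$ of $M$. By \eqref{eqn:QM}, $\#\cB\le W^{18}$. For a prime $\ell\notin\cB$, the squares of the divisors of $M$ are nonzero and pairwise distinct modulo $\ell$. Consequently,
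\begin{equation}\label{eqn:private}
\begin{gathered}
\text{if $\ell\notin\cB$ divides $m-d^2$ for some $d\mid M$, then $\ell\nmid m$,}\\
\text{and $\ell\nmid m-d'^2$ for every other $d'\mid M$.}
\end{gathered}
\end{equation}
By Lemma \ref{lem:local}, such a prime can affect only one of the factors $\xi_d$.

We first arrange for small, exact adjustments, using divisors of $Q$. Choose factorizations $Q=a_ib_i$ for $1\le i\le g$ such that the $2g$ numbers $a_i,b_i$ are distinct and greater than $1$. This is possible because $Q$ is squarefree with $W^5$ divisors. Put $\cS=\{1,a_1,b_1,\dots,a_g,b_g\}$.

\begin{lemma}\label{lem:small}
There are pairwise coprime positive integers $G_d$, for $d\in\cS$, that have no prime factor in $\cB$ and satisfy the following.
\begin{enumerate}[(i)]
\item $G_1$ is a prime $\ell_0\le W^{20}$ with $\ell_0\equiv3\pmod4$.
\item For each even $k$ with $4\le k\le w$ and each $1\le i\le g$, there are positive divisors $y,y'$ of $G_{a_i}$ and $z,z'$ of $G_{b_i}$, all at most $2^{3w^4}$, such that
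\[
(y'-y)\,a_i^{k-1}+(z'-z)\,b_i^{k-1}=2^i.
\]
\item The product $G=\prod_{d\in\cS}G_d$ is at most $2^{13w^9}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are more than $W^{18}$ primes congruent to $3$ modulo $4$ below $W^{20}$, so we can choose $\ell_0\notin\cB$ as in (i).

We then treat the pairs $(k,i)$ one at a time. Since $a_i$ and $b_i$ are coprime, there are multiples $\alpha,\beta$ of $2^i$ with
\[
\alpha a_i^{k-1}+\beta b_i^{k-1}=2^i,\qquad|\alpha|,|\beta|\le2^iQ^{k-1}\le2^{2w^4+10w^3}.
\]
Let $\cB'$ consist of $\cB$, the prime $\ell_0$, and the prime factors of all the integers $y,y',z,z'$ chosen so far. At most $4w^5$ such integers are ever chosen, and each is at most $2^{3w^4}$. Hence $\#\cB'\le W^{19}$. As $\alpha$ is even, Lemma \ref{lem:sieve} gives an integer $y$ with $|\alpha|<y\le|\alpha|+2^{w^4}$ such that neither $y$ nor $y':=y+\alpha$ has a prime factor in $\cB'$. Both lie in $[1,2^{3w^4}]$. We add their prime factors to $\cB'$, and then choose $z$ and $z':=z+\beta$ in the same way.

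Let $G_{a_i}$ be the product of $yy'$ over all $k$, and let $G_{b_i}$ be the product of $zz'$ over all $k$. The $G_d$ are pairwise coprime by construction, and $G\le W^{20}\cdot2^{3w^4\cdot4w^5}\le2^{13w^9}$.
\end{proof}

Since $G$ is coprime to $M$, there is a reduced class $u_0$ modulo $G$ such that every $u\equiv u_0\pmod G$ satisfies
\begin{equation}\label{eqn:crt}
Mu\equiv d^2\pmod{G_d}\qquad\text{for all }d\in\cS.
\end{equation}

We also need adjustments at every larger scale. There are too many of these to impose by congruences, so we show that they are present for most $u$.

Let $\cJ$ be the set of integers $j$ with $Q\le2^j<n$. It is a nonempty set of at most $W$ consecutive integers. For $j\in\cJ$ and $q\mid Q$, we have $1\le2^j/q<n$. As $n$ is dense, it has a divisor $e$ with $2^j<qe\le2^{j+1}$. Since $Q$ and $n$ are coprime, different $q$ give different products $qe$. We thus obtain a set
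\[
\cD_j\subseteq\{d\mid M:\ 2^j<d\le2^{j+1}\}\qquad\text{with }\#\cD_j=W^5.
\]
The sets $\cD_j$ are disjoint from each other and from $\cS$. Let $\cL$ be the set of primes in $(Y,2Y]$ that are not in $\cB$ and do not divide $G$. By the prime number theorem, $Y/(2\log Y)\le\#\cL\le Y$.

\begin{lemma}\label{lem:large}
At least $U/(4GW)$ primes $u\in(U,2U]$ with $u\equiv u_0\pmod G$ have the following property. For every $j\in\cJ$, there are $W^3$ pairs $(d,\ell)\in\cD_j\times\cL$, with distinct values of $d$, such that $\ell\mid Mu-d^2$.
\end{lemma}

\begin{proof}
Choose $u$ uniformly at random among the primes in $(U,2U]$ that are congruent to $u_0$ modulo $G$. Let $e$ be $1$, a prime in $\cL$, or a product of two distinct primes in $\cL$. Then $p_0\nmid Ge$ and $Ge\le2^{14w^9}$. By \eqref{eqn:small} and $U>X^{1/2}$, Lemma \ref{lem:pnt} applies to the modulus $Ge$. Its main term for $e=1$ is at least $U/(GW)$. So there are at least $U/(2GW)$ possible values of $u$, and for $b$ coprime to $e$,
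\[
\PP(u\equiv b\bmod e)=\frac1{\phi(e)}+O(\delta),\qquad\delta:=GW\exp(-c\sqrt{\log U}).
\]
Again by \eqref{eqn:small}, we have $W^{10}\delta=o(Y^{-2})$.

Fix $j\in\cJ$. For $\ell\in\cL$, let $E_\ell$ be the event that $\ell\mid Mu-d^2$ for some $d\in\cD_j$. Since $\ell\notin\cB$, this event says that $u$ lies in one of $W^5$ distinct reduced classes modulo $\ell$. So the hypotheses of Lemma \ref{lem:moment} hold with $p_\ell=W^5/(\ell-1)$ and
\[
\Lambda=\sum_{\ell\in\cL}\frac{W^5}{\ell-1}\ge\frac{W^5}{4\log Y}\ge4W^4.
\]
Hence, except with probability at most $5/W^4$, more than $2W^4$ of the events $E_\ell$ occur. Each $Mu-d^2$ is a positive integer up to $X$, and so has at most $2W$ prime factors. At least $W^3$ different values of $d$ are therefore involved. Summing over $j$, the total probability of failure is at most $5/W^3<1/2$.
\end{proof}

We call $m=Mu$ \emph{admissible} if it arises from some $n\in\cN$ and a prime $u$ as in Lemma \ref{lem:large}.

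\begin{proposition}\label{prop:count}
There are at least $X\exp(-w^{10})$ admissible integers.
\end{proposition}

\begin{proof}
For each $n\in\cN$, we have $U\ge X/(2^{10w^2+1}x)$. So by \eqref{eqn:count-n} and Lemmas \ref{lem:small} and \ref{lem:large}, the number of pairs $(n,u)$ is $\gg X\,2^{-13w^9-10w^2}W^{-2}$. The integer $m$ determines $u$, which is its largest prime factor, and hence determines $M$. Since $n\mid M$, each $m$ comes from at most $W^8$ pairs. The claim follows, as $w$ is large.
\end{proof}

\section{A choice of elliptic term}\label{sec:elliptic}

In this section and the next, fix an admissible $m$ together with the data used to construct it, and fix an even $k$ with $4\le k\le w$. The hyperbolic terms in \eqref{eqn:isolate} are all negative, so we first locate elliptic terms of the opposite sign.

\begin{lemma}\label{lem:sign}
There is an interval $I\subseteq(0,1.2\sqrt m)$ of length at least $\sqrt m/w$ such that
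\[
\tfrac12\,m^{(k-2)/2}\le-P_k(t,m)\le2\,m^{(k-2)/2}\qquad\text{for all }t\in I.
\]
\end{lemma}

\begin{proof}
Write $t=2\sqrt m\sin\gamma$. The roots of $y^2-ty+m$ are $\sqrt m\,e^{\pm i(\pi/2-\gamma)}$, so
\[
P_k(t,m)=m^{(k-2)/2}\,\frac{\sin((k-1)(\pi/2-\gamma))}{\sin(\pi/2-\gamma)}=(-m)^{(k-2)/2}\,\frac{\cos((k-1)\gamma)}{\cos\gamma}.
\]
Let $(k-1)\gamma$ range over $(0,\pi/3)$ if $4\mid k$, and over $(2\pi/3,\pi)$ otherwise. In both cases $0<\gamma<\pi/5$, so $\cos\gamma>4/5$ and $\sin\gamma<3/5$. The bounds on $P_k(t,m)$ follow. The corresponding interval of $t$ has length at least $2\sqrt m\cdot\frac45\cdot\frac{\pi}{3(k-1)}\ge\sqrt m/w$.
\end{proof}

We now choose $t\in I$ so that the elliptic term survives when the primes from Section \ref{sec:index} are put into the level.

\begin{proposition}\label{prop:elliptic}
There is an odd integer $t\in I$ such that $D=4m-t^2$ satisfies the following.
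\begin{enumerate}[(i)]
\item $\leg{-D}{\ell}=1$ for every prime $\ell\mid G$.
\item For every $j\in\cJ$, at least $W^2$ of the $W^3$ pairs $(d,\ell)$ from Lemma \ref{lem:large} have $\leg{-D}{\ell}=1$.
\item $D$ is squarefree and $D>m$.
\item The integer $E:=-P_k(t,m)\,h(-D)$ satisfies
\[
m^{(k-1)/2}/\log m\ll E\ll m^{(k-1)/2}\log m.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cT$ be the set of odd $t\in I$ with $2t\equiv5d\pmod{G_d}$ for all $d\in\cS$. These conditions define one class modulo $2G$. So $\#\cT=T+O(1)$, where $T=|I|/(2G)\ge m^{1/2-o(1)}$ by \eqref{eqn:small}. Choose $t\in\cT$ uniformly at random.

If $\ell\mid G_d$, then \eqref{eqn:crt} gives $4(t^2-4m)\equiv25d^2-16d^2=(3d)^2\pmod\ell$. This is a nonzero square because $\ell\nmid6M$. Hence (i) always holds.

For (ii), fix $j\in\cJ$. The primes in the $W^3$ pairs $(d,\ell)$ are distinct by \eqref{eqn:private}, and they are coprime to $2G$. For each pair, $-D\equiv t^2-4d^2\pmod\ell$. The conic $t^2-s^2=4d^2$ has $\ell-1$ points over $\mathbb F_\ell$, two of which have $s=0$. So $\leg{-D}{\ell}=1$ for exactly $(\ell-3)/2$ classes of $t$ modulo $\ell$. Each class modulo $\ell$, or modulo a product of two of these primes, has its expected probability up to $O(1/T)$. As $Y^2/T=o(W^{-6})$, Lemma \ref{lem:moment} applies with $p_\ell=(\ell-3)/(2\ell)\ge1/3$ and $\Lambda\ge W^3/3$. Since $\Lambda/2\ge W^2$, condition (ii) fails for this $j$ with probability at most $60/W^3$. It therefore fails for some $j$ with probability at most $60/W^2$.

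For (iii), the bound $D>m$ holds throughout $I$. By \eqref{eqn:private}, $G$ is coprime to $m$, and by (i), it is coprime to $D$. So Lemma \ref{lem:squarefree} applies. Since $\sigma_0(m)\le2W^8$ and $\phi(m)/m\gg1/\log\log m\gg1/w$, the integer $D$ is squarefree with probability $\gg1/w$.

Finally, $t$ is odd, so $-D$ is a fundamental discriminant whenever $D$ is squarefree. Distinct $t\in I$ give distinct $D$. By Lemma \ref{lem:class} with $V=4m$ and Lemma \ref{lem:sign}, at most one $t$ satisfies (iii) but not (iv).

As $60/W^2+1/\#\cT=o(1/w)$, all four conditions hold with positive probability.
\end{proof}

\section{Values of the normalized trace}\label{sec:values}

We can now prove our main result.

\begin{restated}{Theorem \ref{thm:values}}
Let $X$ exceed a certain absolute constant, and let $w$ be an integer with $\log X\le 2^w$ and $w\le(\log X)^{1/20}$. Then at least $X\exp(-w^{10})$ non-squares $m\le X$ have the following property. For each even $k$ with $4\le k\le w$ and each integer $A$ with $|A|\le m^{(k-1)/2}/(\log m)^2$, we have $\Tr T_m(N,k)=2^{\omega(N)}A$ for $\gg_{m,k,A} Z/\sqrt{\log Z}$ levels $N\le Z$ coprime to $m$, as $Z\to\infty$.
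\end{restated}

\begin{proof}
By Proposition \ref{prop:count}, it suffices to show that every admissible $m$ has this property. Fix $m$, $k$ and $A$, and take $t$, $D$ and $E$ from Proposition \ref{prop:elliptic}. For each $j\in\cJ$, retain exactly $W^2$ pairs $(d,\ell)$ with $\leg{-D}{\ell}=1$.

First, we describe the values that we can give to the factors $\xi_d$. Assign a positive integer $\eta_d$ to each $d\mid M$ by making the following independent choices, each between two options:
\begin{itemize}
\item $\eta_1=1$ or $\eta_1=(\ell_0+1)/2$;
\item for each $1\le i\le g$, either $(\eta_{a_i},\eta_{b_i})=(y,z)$ or $(\eta_{a_i},\eta_{b_i})=(y',z')$, using the integers attached to $(k,i)$ in Lemma \ref{lem:small};
\item for each retained pair $(d,\ell)$, either $\eta_d=1$ or $\eta_d=\ell$.
\end{itemize}
The divisors occurring in this list are all distinct. For every other $d\mid M$, put $\eta_d=1$. Let $\epsilon=0$ or $1$ according as $\eta_1$ takes its first or second option, and define
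\[
N_1=\ell_0^{2\epsilon}\prod_{\substack{d\mid M\\ d>1}}\ \prod_{\substack{\ell^e\,\|\,\eta_d\\ e\ge1}}\ell^{2e+1}.
\]
By \eqref{eqn:crt} and Lemma \ref{lem:large}, we have $\ell_0\mid m-1$, and $\eta_d\mid m-d^2$ for $d>1$. No prime factor of $N_1$ lies in $\cB$. So by \eqref{eqn:private}, each such prime is odd, is coprime to $m$, and divides $m-d^2$ for exactly one $d\mid M$. Lemma \ref{lem:local} therefore gives $\xi_d(N_1)=\eta_d$ for all $d\mid M$. Also, $\leg{-D}{\ell}=1$ for every $\ell\mid N_1$. By Proposition \ref{prop:isolate}, it is now enough to make the choices so that
\begin{equation}\label{eqn:target}
\sum_{d\mid M}\eta_d\,d^{k-1}=E-A.
\end{equation}

Let $S_0$ be the left side of \eqref{eqn:target} when the first option is taken everywhere. Switching to the second option in the three kinds of choice increases the left side by
\[
\frac{\ell_0-1}{2},\qquad2^i,\qquad\text{and}\qquad(\ell-1)\,d^{k-1},
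\]
respectively. The first increment is odd, and all the others are even. Let $S_1$ be the sum of the even increments.

Second, we show that every even integer in $[0,S_1]$ is a subset sum of the even increments. List them starting with $2,4,\dots,2^g$, followed by those of the retained pairs in order of increasing $j$. Put $L_j=Y\,2^{j(k-1)}$. For $d\in\cD_j$ and $\ell\in\cL$, we have
\[
L_j\le(\ell-1)\,d^{k-1}\le2^kL_j.
\]
The smallest $j\in\cJ$ has $2^j<2Q$, so its increments are at most
\[
2^kY(2Q)^{k-1}\le2^{w^4+10w^3+2w}\le2^g.
\]
If $j$ and $j+1$ both lie in $\cJ$, then each increment at $j+1$ is at most $2^{2k-1}L_j\le W^2L_j$. This is at most the sum of the $W^2$ increments at $j$. So the halved increments satisfy the hypothesis of Lemma \ref{lem:brown}, which proves the claim.

Third, we check that the target is within reach. Choose $\epsilon\in\{0,1\}$ so that
\[
R:=E-A-S_0-\epsilon\,\frac{\ell_0-1}{2}
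\]
is even. We have $\sum_{d\mid M}d^{k-1}\le\zeta(3)M^{k-1}$, and $M\le m^{1/2}2^{1-w^2}$ by \eqref{eqn:QM}. Together with Lemma \ref{lem:small} and \eqref{eqn:small}, this gives
\[
S_0+\frac{\ell_0-1}2\le2M^{k-1}+2g\cdot2^{3w^4}Q^{k-1}+W^{20}\le2M^{k-1}+2^{4w^4}\le\frac{m^{(k-1)/2}}{(\log m)^2}.
\]
The same bound holds for $|A|$, whereas $E\gg m^{(k-1)/2}/\log m$. Hence $R\ge0$.

In the other direction, $R\le E+|A|\ll WX^{(k-1)/2}$. The largest $j\in\cJ$ has $2^j\ge n/2>x/(2W^2)$, so
\[
S_1\ge Y\left(\frac{x}{2W^2}\right)^{k-1}=2^{w^4-(k-1)(11w^2+2w+1)}X^{(k-1)/2}\ge W^2X^{(k-1)/2}.
\]
Hence $R\le S_1$.

Thus $R$ is a subset sum of the even increments. Taking the second option for exactly that subset, and choosing $\eta_1$ according to $\epsilon$, we obtain \eqref{eqn:target}.
\end{proof}

\section{Disproof of Rouse's conjecture in every weight}\label{sec:disproof}

The remaining two theorems come from the two ends of the range of $w$ in Theorem \ref{thm:values}.

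\begin{restated}{Theorem \ref{thm:every-weight}}
Let $k\ge4$ be even, and let $X$ be sufficiently large in terms of $k$. Then there are at least $X\exp(-(2\log\log X)^{10})$ non-squares $m\le X$ for which
\[
\#\{N\le Z:\ \gcd(m,N)=1,\ \Tr T_m(N,k)=0\}\asymp_{m,k}\frac{Z}{\sqrt{\log Z}}\qquad\text{as }Z\to\infty.
\]
In particular, the generalized Lehmer conjecture fails in every weight, for infinitely many indices.
\end{restated}

\begin{proof}
Let $w$ be the least integer with $2^w\ge\log X$. For large $X$, we have $k\le w\le2\log\log X\le(\log X)^{1/20}$. Theorem \ref{thm:values} with $A=0$ gives the number of indices and the lower bound on the number of levels. The upper bound is \eqref{eqn:rouse}.
\end{proof}

\begin{restated}{Theorem \ref{thm:many-weights}}
For every sufficiently large integer $K$, there is a non-square $m\le\exp(K^{20})$ with the following property. For each even $k$ with $4\le k\le K$, we have $\Tr T_m(N,k)=0$ for infinitely many $N$ coprime to $m$.
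\end{restated}

\begin{proof}
Take $X=\exp(K^{20})$ and $w=K$. For large $K$, we have $\log X\le2^w$ and $X\exp(-w^{10})\ge1$. Now apply Theorem \ref{thm:values} with $A=0$.
\end{proof}

The argument needs $m$ to have many divisors, since a prime index has only one hyperbolic term. It also needs non-squarefree levels, since $\xi_d(N)=1$ for all $d$ when $N$ is squarefree. So it says nothing about Lehmer's original question, where $N=1$. It also leaves open whether every weight $k\ge16$ has a counterexample with prime index or squarefree level, as weight $12$ does by \cite{li}.

\section{Appendix}\label{sec:appendix}

Here we prove the two sieve estimates from Section \ref{sec:lemmas}.

\begin{proof}[Proof of Lemma \ref{lem:sieve}]
For $p\in\cB'$, let $\nu(p)\in\{1,2\}$ be the number of roots of $y(y+\alpha)$ modulo $p$. Since $\alpha$ is even, there is only one root modulo $2$, so $\nu(p)/p\le2/3$ in all cases. Put
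\[
\lambda=\sum_{p\in\cB'}\frac{\nu(p)}p\le2\log(B+1).
\]
Let $e_i$ be the $i$-th elementary symmetric function of the numbers $\nu(p)/p$, so that $e_i\le\lambda^i/i!$. Choose an odd integer $s$ with $5\lambda+1\le s\le5\lambda+3$. By the Bonferroni inequalities and the Chinese Remainder Theorem, the number of suitable $y$ is at least
\[
H\sum_{i=0}^s(-1)^ie_i-\sum_{i=0}^s(2B)^i.
\]
Since $1-z\ge\exp(-2z)$ for $0\le z\le2/3$, we have
\[
\sum_{i\ge0}(-1)^ie_i=\prod_{p\in\cB'}\left(1-\frac{\nu(p)}p\right)\ge\exp(-2\lambda).
\]
The tail satisfies
\[
\sum_{i>s}e_i\le\exp(-s)\sum_{i\ge0}\frac{(3\lambda)^i}{i!}=\exp(3\lambda-s)\le\tfrac12\exp(-2\lambda).
\]
So the number of suitable $y$ is at least $\frac12H(B+1)^{-4}-(2B)^{s+1}$. As $s\le10\log(B+1)+3$, this is positive if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:squarefree}]
Let $m'$ be the odd part of $m$, put $\rho=\phi(m')/m'\ge\phi(m)/m$, and let $\cT'$ be the set of $t\in\cT$ coprime to $m'$. For $e$ coprime to $2Gm$, M\"obius inversion over the divisors of $m'$ shows that each class modulo $e$ contains $\rho T/e+O(\sigma_0(m))$ elements of $\cT'$. In particular, $\#\cT'=\rho T+O(\sigma_0(m))$.

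For $t\in\cT'$, the integer $4m-t^2$ is coprime to $2Gm$. For a prime $p\nmid2Gm$, the congruence $t^2\equiv4m\pmod{p^2}$ has at most two solutions. So the number of $t\in\cT'$ such that $p^2\mid4m-t^2$ for some prime $p\le m^{1/3}$ is at most
\[
\rho T\sum_{p\ge3}\frac2{p^2}+O\big(m^{1/3}\sigma_0(m)\big)\le\frac{\rho T}2+O\big(m^{1/3}\sigma_0(m)\big).
\]

Now suppose that $4m-t^2=sp^2$ with $p>m^{1/3}$. Then $1\le s\le4m^{1/3}$, and $t+p\sqrt{-s}$ is an algebraic integer of norm $4m$ in $\mathbb Q(\sqrt{-s})$. An imaginary quadratic field has at most $\sigma_0(4m)$ ideals of norm $4m$ and at most six units. So each $s$ accounts for at most $6\sigma_0(4m)$ values of $t$, giving $O(m^{1/3}\sigma_0(m))$ in total. Subtracting both counts from $\#\cT'$ proves the lemma.
\end{proof}

\end{document}
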